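\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Optimal bounds for mTULA]{Optimal non-asymptotic bounds for the modified tamed unadjusted Langevin algorithm in non-convex setting}
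\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modified Tamed Unadjusted Langevin Algorithm (mTULA) of Neufeld, Ng and Zhang for sampling from a density proportional to $e^{-\beta U}$ on $\R^d$. Suppose that $U$ is convex at infinity and that its gradient is polynomially Lipschitz and grows like $|\theta|^{r+1}$, $r\ge1$. We prove that, for every such potential and every admissible step size $\lambda$, the bias of mTULA in both Wasserstein-1 and Wasserstein-2 distance is of exact order
\[
\min\{\lambda\, d^{(2r+1)/(r+2)},\ \lambda^{1/4}d^{1/2}\},
\]
with constants independent of $\lambda$ and $d$. The upper bound holds for every iterate, up to an exponentially decaying term. The earlier bounds for mTULA have order $\lambda^{1/2}$ in Wasserstein-2 distance, are exponential in $d$, and require a polynomially Lipschitz Hessian. We need no modulus of continuity for the Hessian. We also determine the bias in total variation and relative entropy. The same proof shows that the untamed algorithm has complexity $\widetilde O(\sqrt d/\varepsilon)$ under only a log-Sobolev inequality and a Lipschitz gradient.
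\end{abstract}

\maketitle

\section{Introduction}
Many tasks in statistics and machine learning require samples from a distribution $\pi_\beta(\dee\theta)\propto e^{-\beta U(\theta)}\dee\theta$ on $\R^d$ with $d$ large. A standard method is to discretise the Langevin equation
\begin{equation}\label{eq:sde}
\dee Z_t=-h(Z_t)\,\dee t+\sqrt{2\beta^{-1}}\,\dee W_t,\qquad h:=\nabla U,
\end{equation}
where $W$ is a Brownian motion. The Euler scheme for \eqref{eq:sde} is the Unadjusted Langevin Algorithm (ULA). Its moments can diverge when $h$ grows super-linearly \cite{HJK11}, and tamed algorithms such as TULA \cite{BDMS19} avoid this by damping $h$ far from the origin.

Neufeld, Ng and Zhang \cite{NNZ22} introduced the modified tamed algorithm mTULA and analysed it for potentials that are convex only at infinity. Assuming a polynomially Lipschitz Hessian, they obtained discretisation errors $O(\lambda)$ in $W_1$ and $O(\lambda^{1/2})$ in $W_2$, where $\lambda$ is the step size. Their constants are exponential in $d$.

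Two lines of work have since gone further. In the first, order one or almost one in $W_2$ was reached without convexity for other tamed or projected schemes \cite{YW25,LSZ25,LN26,ZC26}. The bounds of \cite{YW25,LSZ25,LN26} for Euler-type schemes are polynomial in $d$ under a log-Sobolev inequality, and they use third-order smoothness of $U$. That hypothesis can be avoided by passing to a randomised midpoint scheme \cite{WY25,LN26}. In the second line, Pedrotti and Whalley \cite{PW26} showed that ULA itself has bias $O(\lambda\sqrt d)$ in $W_2$ with no third-order smoothness; see also \cite{XZ26}. These two papers require strong convexity and exclude super-linear growth.

\medskip
\textbf{Main Contribution.} We determine the bias of mTULA up to constant factors, jointly in $\lambda$ and $d$, for each potential in the super-linear class of \cite{NNZ22} and over the whole range of step sizes allowed there. The Hessian assumption of \cite{NNZ22} is removed, and the initial condition needs only the moment that makes the distance finite. As a consequence, the number of iterations needed for accuracy $\varepsilon$ in $W_2$ is $d^{(r+1)/(r+2)}/\varepsilon$ up to a logarithm. This is sub-linear in $d$ for every growth exponent $r$. Our method also extends the $O(\lambda\sqrt d)$ bound of \cite{PW26} from strong convexity to a log-Sobolev inequality, and from $W_2$ to total variation and relative entropy.

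\medskip
Section \ref{sec:results} states the results and compares them with earlier ones, and Section \ref{sec:examples} gives examples. Section \ref{sec:overview} derives the theorems from auxiliary results that are proved in Section \ref{sec:aux}. Appendix A lists the scales and constants.

We use the following notation. The Euclidean and operator norms are written $|\cdot|$, the Frobenius norm is $|\cdot|_F$, and $|\theta|^0:=1$. For a random variable $X$, its law is $\Law(X)$ and $\|X\|_q:=(\E|X|^q)^{1/q}$. We write $\mu(f):=\int f\,\dee\mu$, $W_p$ for the Wasserstein distance of order $p$, and $\TV(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$. The entropy of $\mu$ relative to the target $\pi$ under discussion is $H(\mu):=\mu(\log\frac{\dee\mu}{\dee\pi})$. We say that $\pi$ satisfies the log-Sobolev inequality $\mathrm{LSI}(\alpha)$ if $H(f\pi)\le\frac1{2\alpha}\pi(|\nabla f|^2/f)$ for all smooth positive $f$ with $\pi(f)=1$. This implies the inequalities of Talagrand and Herbst \cite{OV00,BGL14}:
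\begin{equation}\label{eq:TH}
\alpha W_2^2(\mu,\pi)\le 2H(\mu),\qquad
\pi\big(e^{t(f-\pi(f))}\big)\le e^{t^2/(2\alpha)}\quad\text{for 1-Lipschitz }f\text{ and }t\in\R.
\end{equation}
We also use Pinsker's inequality $2\TV^2(\mu,\pi)\le H(\mu)$ and the entropy inequality
\begin{equation}\label{eq:DV}
\mu(f)\le H(\mu)+\log\pi(e^f).
\end{equation}

\section{Assumptions and main results}\label{sec:results}
Let $U\in C^2(\R^d)$, $h:=\nabla U$, $\beta>0$ and $r\in\N_0$. The algorithm mTULA is
\begin{equation}\label{eq:mtula}
\theta^\lambda_{n+1}=\theta^\lambda_n-\lambda h_\lambda(\theta^\lambda_n)+\sqrt{2\lambda\beta^{-1}}\,\xi_{n+1},\qquad
h_\lambda:=\frac{h}{T_\lambda},\qquad T_\lambda(\theta):=(1+\lambda|\theta|^{2r})^{1/2}.
\end{equation}
Here $\theta_0^\lambda=\theta_0$, and the $\xi_n$ are standard Gaussian vectors, independent of each other and of $\theta_0$.

\subsection{Assumptions}
We keep Assumptions 2 and 3 of \cite{NNZ22} and drop the other two.

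\begin{assumption}\label{a:lip}
There are $L,K>0$ such that, for all $\theta,\theta'\in\R^d$,
\[
|h(\theta)-h(\theta')|\le L(1+|\theta|+|\theta'|)^r|\theta-\theta'|,\qquad |h(\theta)|\le K(1+|\theta|^{r+1}).
\]
\end{assumption}

\begin{assumption}\label{a:conv}
If $r\ge1$, there are $a,b>0$ and $\bar r\in[0,r)$ such that, for all $\theta,\theta'\in\R^d$,
\[
\ip{\theta-\theta',h(\theta)-h(\theta')}\ge\big(a(|\theta|^r+|\theta'|^r)-b(|\theta|^{\bar r}+|\theta'|^{\bar r})\big)|\theta-\theta'|^2 .
\]
If $r=0$, there are $\tilde a,\tilde b>0$ such that $\ip{\theta,h(\theta)}\ge\tilde a|\theta|^2-\tilde b$ for all $\theta\in\R^d$.
\end{assumption}

A constant is called \emph{structural} if it depends only on $r$, $\beta$ and the constants in these two assumptions. In particular, it does not depend on $d$, $\lambda$, $n$ or $\theta_0$. Unless stated otherwise, $c$ and $C$ are positive structural constants that may change from line to line, and $C_q$ may also depend on $q$.

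\begin{remark}
Put $\bar a:=a/2$ if $r\ge1$, and $\bar a:=\tilde a$ if $r=0$. There are structural $\bar b,\bar L>0$ such that
\begin{equation}\label{eq:basic}
\ip{\theta,h(\theta)}\ge\bar a|\theta|^{r+2}-\bar b,\qquad |\nabla h(\theta)|\le L(1+2|\theta|)^r,\qquad \nabla h(\theta)\succeq-\bar L I,
\end{equation}
and, if $r\ge1$,
\begin{equation}\label{eq:curv}
\nabla h(\theta)\succeq(a|\theta|^r-\bar L)I.
\end{equation}
To see this, take $\theta'=0$ or let $\theta'\to\theta$ in the assumptions, and absorb the lower powers of $|\theta|$ by Young's inequality. In particular, $\pi_\beta$ is well defined and has moments of all orders.
\end{remark}

\subsection{Main Results}
Assumptions \ref{a:lip} and \ref{a:conv} are in force in every statement about mTULA or $\pi_\beta$. As in \cite{NNZ22}, the step size satisfies
\[
0<\lambda<\lambda_{\max}:=\min\{1,\ \bar a^2/(8K^4),\ 1/\bar a^2\}.
\]
The radius of the target, the rate of relaxation and the size of the bias turn out to be
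\begin{equation}\label{eq:scales}
R:=d^{1/(r+2)},\qquad \omega:=\min\{R^r,\lambda^{-1/2}\},\qquad \delta:=\min\{\lambda R^{2r+1},\lambda^{1/4}d^{1/2}\}.
\end{equation}
Let $\kappa$ be the smallest number in $[1,\infty]$ for which $\pi_\beta$ satisfies $\mathrm{LSI}(R^r/\kappa)$. Our first result shows that $\kappa$ can be absorbed into the constants whenever the gradient is super-linear.

\begin{proposition}\label{p:lsi}
If $r\ge1$, then $\kappa\le C$. If $r=0$, then $\kappa<\infty$.
\end{proposition}
\noindent\textit{Proof.} See Section \ref{sec:lsi}.

\begin{theorem}\label{t:upper}
Let $p\in\{1,2\}$ and $\|\theta_0\|_p<\infty$. For all $\lambda\in(0,\lambda_{\max})$ and $n\in\N_0$,
\[
W_p(\Law(\theta_n^\lambda),\pi_\beta)\le C\sqrt\kappa\,e^{-c\omega\lambda n/\kappa}(R+\|\theta_0\|_p)+C\kappa\delta .
\]
In particular, if $r\ge1$, then
\[
W_p(\Law(\theta_n^\lambda),\pi_\beta)\le Ce^{-c\omega\lambda n}\big(d^{\frac1{r+2}}+\|\theta_0\|_p\big)+C\min\big\{\lambda d^{\frac{2r+1}{r+2}},\lambda^{\frac14}d^{\frac12}\big\}.
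\]
\end{theorem}

The chain \eqref{eq:mtula} has a unique invariant law $\pi_\beta^\lambda$; see Lemma \ref{l:mom}. The next theorem shows that the last term above cannot be improved for any admissible potential, dimension or step size.

\begin{theorem}\label{t:lower}
For all $\lambda\in(0,\lambda_{\max})$, we have $c\delta\le W_2(\pi^\lambda_\beta,\pi_\beta)\le C\kappa\delta$ and $W_1(\pi^\lambda_\beta,\pi_\beta)\ge c\kappa^{-(r+1)}\delta$. In particular, if $r\ge1$, then
\[
c\delta\le W_1(\pi^\lambda_\beta,\pi_\beta)\le W_2(\pi^\lambda_\beta,\pi_\beta)\le C\delta.
\]
\end{theorem}

\begin{corollary}\label{c:mix}
Let $r\ge1$ and $\theta_0=0$. Let $N(\varepsilon)$ be the least $n$ such that $\sup_{k\ge n}W_2(\Law(\theta^\lambda_k),\pi_\beta)\le\varepsilon$ for some $\lambda\in(0,\lambda_{\max})$. Then, for $0<\varepsilon\le cR$,
\[
c\,\frac{d^{(r+1)/(r+2)}}{\varepsilon}\le N(\varepsilon)\le C\,\frac{d^{(r+1)/(r+2)}}{\varepsilon}\log\frac R\varepsilon .
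\]
\end{corollary}

In total variation and relative entropy, the role of $\delta$ is played by $\bar\delta:=\lambda d^{(5r+2)/(2r+4)}$.

\begin{theorem}\label{t:kl}
Let $r\ge1$ and $\lambda\in(0,\lambda_{\max})$. There is a structural $c_*>0$ such that the following hold.
\begin{enumerate}
\item For all $n\in\N_0$, \ $\TV(\Law(\theta^\lambda_n),\pi_\beta)\le C\sqrt d\,e^{-c\omega\lambda n}(1+\|\theta_0\|_1/R)+C\bar\delta$.
\item If $\bar\delta\le c_*$, then $c\bar\delta^2\le H(\pi^\lambda_\beta)\le C\bar\delta^2$ and $c\bar\delta\le\TV(\pi^\lambda_\beta,\pi_\beta)\le C\bar\delta$.
\item If $\bar\delta\le c_*$, $\theta_0=x\in\R^d$ and $\omega\lambda n\ge C\log(2+|x|/R)$, then
\[
H(\Law(\theta^\lambda_n))\le Cd\,e^{-c\omega\lambda n}(1+|x|/R)^2+C\bar\delta^2\log(e/\lambda).
\]
\end{enumerate}
\end{theorem}

The last result concerns the untamed algorithm and does not use Assumptions \ref{a:lip} and \ref{a:conv}.

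\begin{theorem}\label{t:ula}
There are universal $c,C>0$ with the following property. Let $V\in C^2(\R^d)$ with $|\nabla^2V|\le L$, and let $\pi\propto e^{-V}$ satisfy $\mathrm{LSI}(\alpha)$, where $0<\alpha\le L$. For $0<\gamma\le c\,\alpha^{1/2}L^{-3/2}$, consider
\[
X_0=x\in\R^d,\qquad X_{n+1}=X_n-\gamma\nabla V(X_n)+\sqrt{2\gamma}\,\xi_{n+1}.
\]
This chain has a unique invariant law $\hat\pi$, and $H(\hat\pi)\le C(L/\alpha)\gamma^2L^2d$. Moreover, with $D:=d+LW_2^2(\Law(X_0),\pi)$, for all $n\ge3/(\alpha\gamma)$,
\begin{align*}
\alpha W_2^2(\Law(X_n),\pi)+\TV^2(\Law(X_n),\pi)&\le CDe^{-\alpha\gamma n/4}+C\frac L\alpha\,\gamma^2L^2d,\\
H(\Law(X_n))&\le CDe^{-\alpha\gamma n/4}+C\Big(\frac L\alpha+\log\frac1{\gamma L}\Big)\gamma^2L^2d .
\end{align*}
\end{theorem}

\begin{remark}
Three questions are not settled here. We do not track the dependence on $\beta$ or on the constants in the assumptions. For $r=0$, the bounds of Theorem \ref{t:lower} match only up to powers of $\kappa$, which may then depend on $d$. Finally, the entropy bounds for a fixed iterate contain a logarithm that is absent for the invariant law, and we do not know whether it can be removed from these bounds.
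\end{remark}

\subsection{Comparison with Related Works}
Theorem \ref{t:upper} contains both main theorems of \cite{NNZ22}, apart from the explicit form of their constants. It raises the order in $W_2$ from $1/2$ to $1$ and removes their Assumption 4 on the Hessian. It needs $p$ initial moments instead of at least $8r+8$. For $r\ge1$, it also replaces the exponential dependence on $d$ by the optimal power.

Among later results for super-linear gradients, Yang and Wang \cite{YW25} obtain order one in $W_2$ for a projected scheme, under growth conditions on third derivatives. For the scheme kTULA of \cite{LSZ25}, Lytras and Ntousis \cite{LN26} bound the discretisation error by $C_d\lambda^2(n\lambda\vee\log n)$ in relative entropy, with corresponding bounds in $W_2$ and total variation. Their constant $C_d$ is polynomial in $d$, and they assume a polynomially Lipschitz Hessian. The randomised schemes of \cite{WY25,LN26} do without this assumption, using two gradient evaluations per step. Zhou and Chen \cite{ZC26} prove first-order stationary bounds for a stochastic gradient scheme with another taming. To our knowledge, bounds that match in both $\lambda$ and $d$ were not available for any tamed scheme with super-linear drift. Our lower bounds concern the taming \eqref{eq:mtula} only, and other tamings may have smaller bias.

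Lytras and Sabanis \cite{LS23} derived a dimension-free log-Sobolev inequality from convexity at infinity. Proposition \ref{p:lsi} gains a further factor $d^{r/(r+2)}$, which our proof needs to reach the optimal exponent.

For ULA, Theorem \ref{t:ula} gives accuracy $\varepsilon\le1$ in $\sqrt\alpha W_2$, $\TV$ or $\sqrt H$ after $\widetilde O((L/\alpha)^{3/2}\sqrt d/\varepsilon)$ steps. Under the same hypotheses on the target, Vempala and Wibisono \cite{VW19} need $\widetilde O((L/\alpha)^2d/\varepsilon^2)$ steps. For $\alpha$-strongly convex $V$, \cite{PW26} gives $\widetilde O((L/\alpha)\sqrt d/\varepsilon)$ in $\sqrt\alpha W_2$, which is better than ours by a factor $\sqrt{L/\alpha}$ in that case.

\section{Examples}\label{sec:examples}
\subsection{Double-well potential}
The potential $U(\theta)=|\theta|^4/4-|\theta|^2/2$ satisfies our assumptions with $r=2$ and constants independent of $d$ \cite[Proposition 3.1]{NNZ22}. Its Wasserstein bias therefore has exact order $\min\{\lambda d^{5/4},\lambda^{1/4}d^{1/2}\}$, and $N(\varepsilon)$ has order $d^{3/4}/\varepsilon$ up to a logarithm.

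A bias is visible in the simulations of \cite{NNZ22}, where $\beta=1$, $d=100$ and $\lambda=10^{-3}$. Integration by parts gives $\pi_\beta(|\theta|^4)-\pi_\beta(|\theta|^2)=100$, so Jensen's inequality yields $\pi_\beta(|\theta|^2)\le(1+\sqrt{401})/2<10.52$. The second moments reported for mTULA in \cite[Table 1]{NNZ22} lie between $10.70$ and $10.81$.

\subsection{A potential with rough Hessian}
Let $\psi\in C^2(\R)$ satisfy $\psi'(0)=0$ and $|\psi''|\le1$, and add $\sum_{i=1}^d\psi(\theta_i)$ to the double-well potential. The added gradient is 1-Lipschitz and vanishes at the origin. Our assumptions thus still hold with $r=2$ and constants independent of $d$, and the bias and $N(\varepsilon)$ have the same orders as before. This includes functions $\psi$ whose second derivative is nowhere H\"older continuous.

\section{Proof Overview of the Main Results}\label{sec:overview}
The upper bounds are proved in three steps. First, an integration by parts shows that the law of the interpolated algorithm solves the Fokker--Planck equation of \eqref{eq:sde} exactly, once the drift and the diffusion matrix are perturbed by terms of order $\lambda$. These terms involve no third derivative of $U$. Second, we prove an evolution variational inequality in which the perturbation of the diffusion matrix enters only through its square. Third, we combine this inequality with the log-Sobolev inequality, using the Moreau envelope of the relative entropy as a Lyapunov function. The lower bounds come from comparing the means of $\ip{\theta,h_\lambda(\theta)}$ under $\pi^\lambda_\beta$ and $\pi_\beta$.

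Several ingredients have precedents. The score of the iterates is used to gain an order in \cite{MFWB22}, under a Lipschitz Hessian. In the strongly convex case, \cite{XZ26} writes the stationary error as a second-order residual and moves the derivatives onto a test function. Evolution variational inequalities were applied to ULA in \cite{DMM19}, and the remainder in the dissipation of $W_2$ is exploited in \cite{BGG12}. The use of a Moreau envelope comes from weakly convex optimisation \cite{DD19}. Letting its parameter shrink in time is analogous to the shifts in \cite{AC24}. Lemma \ref{l:score} is a discrete form of the integration by parts formula in \cite{Wan14}.

\subsection{Auxiliary Processes}\label{sec:general}
The following setting covers both mTULA and ULA. Let $V\in C^2(\R^d)$ and $g\in C^1(\R^d;\R^d)$, and suppose that $\nabla^2V$ and the Jacobian $\nabla g$ grow at most polynomially. Suppose also that
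\begin{equation}\label{eq:general}
\nabla^2V\succeq-MI,\qquad \pi\propto e^{-V}\text{ satisfies }\mathrm{LSI}(\alpha),\qquad 0<\alpha\le M,\qquad 0<\gamma\le\tau_0:=\frac1{4M}.
\end{equation}
Define
\[
X_0=x\in\R^d,\qquad X_{n+1}=X_n-\gamma g(X_n)+\sqrt{2\gamma}\,\xi_{n+1},\qquad \mu_n:=\Law(X_n).
\]
Each $X_n$ has moments of all orders. For $n\ge1$, the law $\mu_n$ is a Gaussian convolution, so it has a smooth positive density $p_n$. We put $\sigma_n:=\nabla\log p_n(X_n)$.

For $t=n\gamma+s$ with $0\le s\le\gamma$, set
\[
Y_t:=X_n-sg(X_n)+\sqrt{2s}\,\xi_{n+1},\qquad \rho_t:=\Law(Y_t).
\]
Then $Y_{n\gamma}=X_n$. The curve $t\mapsto Y_t$ is locally absolutely continuous in $L^2$, with derivative $\dot Y_t=-g(X_n)+\xi_{n+1}/\sqrt{2s}$ for $0<s<\gamma$. For $n\ge1$ and $0<s<\gamma$, define
\begin{align*}
Q_u&:=\nabla^2V\big((1-u)X_n+uY_t\big),\qquad\qquad A_t:=2s\int_0^1(1-u)Q_u\,\dee u,\\
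B_t&:=\nabla V(X_n)-g(X_n)-s\int_0^1Q_u\Big(g(X_n)+2u\sigma_n-u\sqrt{2s}\,\nabla g(X_n)^T\xi_{n+1}\Big)\dee u .
\end{align*}
These are the perturbations of the diffusion matrix and of the drift. The error of step $n$ is measured by
\[
e_n:=\sup_{n\gamma<t<(n+1)\gamma}\Big\{\E|A_t|_F^2+\frac1M\E|B_t|^2+\gamma\,\E|\nabla V(Y_t)-g(X_n)|^2\Big\}.
\]
Finally, for $\tau>0$ and $\mu$ with finite second moment, the Moreau envelope of $H$ is
\[
F_\tau(\mu):=\inf_\nu\Big\{H(\nu)+\frac1{2\tau}W_2^2(\mu,\nu)\Big\}.
\]

\subsection{Preliminary Estimates}
The first lemma is specific to mTULA. Put $z:=\lambda R^{2r}$ and $S:=(d/\omega)^{1/2}$. From \eqref{eq:scales},
\begin{equation}\label{eq:rel}
S=R\max\{1,z^{1/4}\},\quad \delta=S\min\{z,1\},\quad \omega=\min\{S^r,\lambda^{-1/2}\}\ge1,\quad \bar\delta^2=dz^2=\lambda^2R^{5r+2}.
\end{equation}

\begin{lemma}\label{l:mom}
Let $\lambda\in(0,\lambda_{\max})$, $q\ge2$ and $c_0:=\bar a/\sqrt2$.
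\begin{enumerate}
\item $|h(\theta)-h_\lambda(\theta)|\le\lambda|\theta|^{2r}|h(\theta)|$ and $|\nabla h_\lambda(\theta)|\le C(1+|\theta|^r)/T_\lambda(\theta)$.
\item If $\theta_0=x\in\R^d$, then $\|\theta^\lambda_{n+1}\|_q^2\le(1-c_0\omega\lambda)\|\theta^\lambda_n\|_q^2+C_q\lambda d$, where $c_0\omega\lambda<1$. Hence
\[
\|\theta^\lambda_n\|_q^2\le e^{-c_0\omega\lambda n}|x|^2+C_qS^2.
\]
\item There is a unique invariant law $\pi^\lambda_\beta$. It is the weak limit of the Ces\`aro means of $\Law(\theta^\lambda_n)$ for any deterministic $\theta_0$, and $\pi^\lambda_\beta(|\theta|^q)\le C_qS^q$.
\item $\pi_\beta(|\theta|^q)\le C_qR^q$ and $\pi_\beta(|\theta|\ge cR)\ge c$.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof.} See Section \ref{sec:auxproofs}.

\medskip
The remaining statements hold in the setting of Section \ref{sec:general}. In them, $C$ is universal and $C_q$ depends only on $q$. We begin with a bound on the score that uses only one derivative of $g$.

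\begin{lemma}\label{l:score}
For integers $1\le m\le n$ and $q\ge2$,
\[
\|\sigma_n\|_q\le C_q\sqrt{\frac d{m\gamma}}\Big(1+m\gamma\max_{n-m\le k<n}\|\nabla g(X_k)\|_q\Big).
\]
\end{lemma}
\noindent\textit{Proof.} See Section \ref{sec:auxproofs}.

\medskip
In particular, $e_n<\infty$. The next two lemmas are the perturbed Fokker--Planck equation and the variational inequality that follows from it.

\begin{lemma}\label{l:ibp}
Let $n\ge1$ and $n\gamma<t<(n+1)\gamma$. For every $\Phi\in C_c^\infty(\R^d;\R^d)$,
\[
\E\ip{\dot Y_t+\nabla V(Y_t)-B_t,\ \Phi(Y_t)}=\E\tr\big((I+A_t)\nabla\Phi(Y_t)\big).
\]
\end{lemma}
\noindent\textit{Proof.} See Section \ref{sec:auxproofs}.

\begin{lemma}\label{l:evi}
Let $n\ge1$, $n\gamma<t<(n+1)\gamma$ and $H(\nu)<\infty$. Let $\nabla\varphi$, with $\varphi$ convex, be the optimal transport map from $\rho_t$ to $\nu$. Then
\[
\E\ip{\dot Y_t,\ Y_t-\nabla\varphi(Y_t)}\le H(\nu)-H(\rho_t)+MW_2^2(\rho_t,\nu)+e_n .
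\]
\end{lemma}
\noindent\textit{Proof.} See Section \ref{sec:auxproofs}.

\medskip
The Moreau envelope absorbs the term $MW_2^2$, which allows for the lack of convexity.

\begin{lemma}\label{l:env}
The following assertions hold.
\begin{enumerate}
\item For $\tau>0$ and $\mu$ with finite second moment,
\[
\frac{W_2^2(\mu,\pi)}{2(\tau+1/\alpha)}\le F_\tau(\mu)\le\min\Big\{\frac{W_2^2(\mu,\pi)}{2\tau},\ \frac{1+e^{-2\alpha\tau}}2H(\mu)\Big\}.
\]
\item Let $\tau(\cdot)$ be a Lipschitz function on a subinterval of $[\gamma,\infty)$, with values in $(0,\tau_0]$ and $\tau'\ge-1/2$. Then $G(t):=F_{\tau(t)}(\rho_t)$ is locally absolutely continuous and, for almost every $t$,
\[
\tau(t)G'(t)\le G(t)-H(\rho_t)+e_{\lfloor t/\gamma\rfloor}.
\]
\item If $n\ge1$ and $n\gamma<t<(n+1)\gamma$, then $H(\mu_{n+1})\le H(\rho_t)+e_n$.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof.} See Section \ref{sec:auxproofs}.

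\medskip
All our upper bounds come from the following proposition.

\begin{proposition}\label{p:main}
Put $\chi:=M/\alpha$ and $\ell:=\log(1/(M\gamma))$. Suppose that there are $n_0\in\N$, $\Err\ge0$ and $0\le\eta\le1/(16(\chi+\ell))$ such that
\[
e_n\le\Err+\eta H(\rho_t)\qquad\text{for all }n\ge n_0\text{ and }n\gamma<t<(n+1)\gamma .
\]
Put $D_n:=MW_2^2(\mu_{n_0},\pi)\,e^{-\alpha\gamma(n-n_0)/4}$. Then:
\begin{enumerate}
\item $\alpha W_2^2(\mu_n,\pi)\le C(D_n+\chi\Err)$ for $n\ge n_0$.
\item The chain has a unique invariant law $\hat\pi$, and $H(\hat\pi)\le C\chi\Err$.
\item For $n\ge n_0+1/(\alpha\gamma)$, we have $\TV^2(\mu_n,\pi)\le C(D_n+\chi\Err)$ and $H(\mu_n)\le C(D_n+(\chi+\ell)\Err)$.
\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} See Section \ref{sec:auxproofs}.

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:upper}]
The map $\mu\mapsto W_p^p(\mu,\pi_\beta)$ is convex and $W_1\le W_2$. By conditioning on $\theta_0$, it therefore suffices to treat $p=2$ and $\theta_0=x\in\R^d$. Put
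\[
M_0:=\max\{1,\beta\bar L\},\qquad c_*:=\min\{1,\beta/(4M_0)\}.
\]
If $z>c_*$, then $R\le S\le\delta/c_*$ by \eqref{eq:rel}. Lemma \ref{l:mom}(ii) and (iv) then give $W_2(\Law(\theta^\lambda_n),\pi_\beta)\le e^{-c_0\omega\lambda n/2}|x|+C\delta$, which is enough.

From now on let $z\le c_*$. Then $\omega=R^r$, $S=R$, $\lambda R^r\le c_*$ and $\bar\delta^2=R^r\delta^2$. The chain \eqref{eq:mtula} is the chain $(X_n)$ of Section \ref{sec:general} with
\[
V=\beta U,\qquad g=\beta h_\lambda,\qquad\gamma=\lambda/\beta,\qquad M=M_0R^r,\qquad\alpha=R^r/\kappa .
\]
Condition \eqref{eq:general} holds, and $\chi=M_0\kappa$. Set
\[
m:=\Big\lceil\frac1{M\gamma}\Big\rceil,\qquad n_1:=\Big\lceil\frac{2\log(1+|x|/R)}{c_0\omega\lambda}\Big\rceil,\qquad n_0:=n_1+m,
\]
so that $1\le Mm\gamma\le2$.

We first bound $e_n$. For $k\ge n_1$, Lemma \ref{l:mom} gives $\|X_k\|_q\le C_qR$ for every $q\geq2$, and hence
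\[
\|g(X_k)\|_q\le C_qR^{r+1},\qquad\|\nabla g(X_k)\|_q\le C_qR^r,\qquad\|\nabla V(X_k)-g(X_k)\|_2\le C\lambda R^{3r+1}.
\]
Let $n\ge n_0$ and $n\gamma<t<(n+1)\gamma$. Since $\lambda R^r\le1$ and $d=R^{r+2}$,
\[
\|Y_t-X_n\|_q\le C_q(\lambda R^{r+1}+\sqrt{\lambda d})\le C_q\sqrt{\lambda d}\le C_qR .
\]
Thus $\|Q_u\|_4\le CR^r$ by \eqref{eq:basic}. Lemma \ref{l:score} gives $\|\sigma_n\|_4\le C\sqrt{dR^r}=CR^{r+1}$. By H\"older's inequality,
\begin{gather*}
\E|A_t|_F^2\le C\lambda^2dR^{2r},\qquad
\|B_t\|_2\le C\lambda R^{3r+1}+C\lambda R^r\big(R^{r+1}+R^r\sqrt{\lambda d}\big)\le C\lambda R^{3r+1},\\
\gamma\,\E|\nabla V(Y_t)-g(X_n)|^2\le C\lambda\big(\lambda dR^{2r}+\lambda^2R^{6r+2}\big).
\end{gather*}
Therefore $e_n\le C\lambda^2R^{5r+2}$, and Proposition \ref{p:main} applies with
\begin{equation}\label{eq:apply}
\Err=C\bar\delta^2,\qquad\eta=0 .
\end{equation}

Next we account for the first $n_0$ steps. Let $\vartheta:=\min\{c_0/2,1/(8\beta)\}\,\omega\lambda/\kappa$. Then $\vartheta\le\alpha\gamma/8$ and $\vartheta\le c_0\omega\lambda/2\le1/2$. It follows that $\vartheta m\le1/4$ and $\vartheta n_1\le\log(1+|x|/R)+1/2$. Since also $W_2(\mu_{n_0},\pi_\beta)\le CR$, we obtain
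\begin{equation}\label{eq:Dn}
e^{\vartheta n_0}\le e\,(1+|x|/R),\qquad D_n\le Cd\,(1+|x|/R)^2e^{-2\vartheta n}\quad(n\ge n_0).
\end{equation}
For $n\ge n_0$, Proposition \ref{p:main}(i) now yields
\[
W_2^2(\mu_n,\pi_\beta)\le C\kappa R^{-r}(D_n+\kappa\bar\delta^2)\le C\kappa(R+|x|)^2e^{-2\vartheta n}+C\kappa^2\delta^2 .
\]
For $n<n_0$, Lemma \ref{l:mom} and \eqref{eq:Dn} give
\[
W_2(\mu_n,\pi_\beta)\le e^{-\vartheta n}|x|+CRe^{\vartheta(n_0-n)}\le C(R+|x|)e^{-\vartheta n}.
\]
This proves the first bound of the theorem. The second follows from Proposition \ref{p:lsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Write $W_p$ for $W_p(\pi^\lambda_\beta,\pi_\beta)$. The bound $W_2\le C\kappa\delta$ follows from Theorem \ref{t:upper} by taking $\theta_0\sim\pi^\lambda_\beta$ and letting $n\to\infty$.

For the lower bounds, let $f(\theta):=\ip{\theta,h_\lambda(\theta)}$. One step of the chain preserves the second moment of $\pi^\lambda_\beta$, so
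\[
\pi^\lambda_\beta(f)=\frac d\beta+\frac\lambda2\pi^\lambda_\beta(|h_\lambda|^2)\ge\frac d\beta .
\]
On the other hand, $T_\lambda$ is non-decreasing along rays, so integration by parts gives
\[
\pi_\beta(f)=\frac1\beta\pi_\beta\big(\operatorname{div}(\theta/T_\lambda)\big)\le\frac d\beta\,\pi_\beta(1/T_\lambda).
\]
We have $1-1/T_\lambda(\theta)\ge c\min\{\lambda|\theta|^{2r},1\}$. Hence Lemma \ref{l:mom}(iv), \eqref{eq:rel} and $d=S^2\omega$ yield
\begin{equation}\label{eq:gap}
\pi^\lambda_\beta(f)-\pi_\beta(f)\ge cd\min\{z,1\}=cS\omega\delta .
\end{equation}

By Lemma \ref{l:mom}(i), $|\nabla f(\theta)|\le\Gamma(|\theta|)$ for the increasing function $\Gamma(y):=C(1+y)(1+\min\{y^r,\lambda^{-1/2}\})$. By \eqref{eq:rel},
\[
\Gamma(yS)\le C(1+y)^{r+1}S\omega\qquad(y\ge0).
\]
Let $(X,X')$ be a $W_2$-optimal coupling of $\pi^\lambda_\beta$ and $\pi_\beta$, and put $Z:=|X|+|X'|$. Lemma \ref{l:mom} gives $\|Z\|_q\le C_qS$, so $\|\Gamma(Z)\|_4\le CS\omega$. The left side of \eqref{eq:gap} is therefore at most $\E[\Gamma(Z)|X-X'|]\le CS\omega W_2$. This proves $W_2\ge c\delta$.

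To treat $W_1$, let $\Lambda\ge1$ and split $f=f_1+f_2$, where $f_1(\theta):=f(\theta)\min\{1,(2-|\theta|/(\Lambda S))_+\}$. Since $|f(\theta)|\le|\theta|\Gamma(|\theta|)$, the function $f_1$ is $3\Gamma(2\Lambda S)$-Lipschitz. The function $f_2$ vanishes for $|\theta|\le\Lambda S$, and its local Lipschitz constant at $\theta$ is at most $3\Gamma(|\theta|)|\theta|/(\Lambda S)$. Thus \eqref{eq:gap} implies
\[
cS\omega\delta\le3\Gamma(2\Lambda S)W_1+\frac{3\|\Gamma(Z)\|_4\|Z\|_4}{\Lambda S}W_2\le CS\omega\Big(\Lambda^{r+1}W_1+\frac{\kappa\delta}\Lambda\Big).
\]
Taking $\Lambda$ to be a large structural multiple of $\kappa$ gives $W_1\ge c\kappa^{-(r+1)}\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mix}]
For the upper bound, apply Theorem \ref{t:upper} with $\lambda=c\varepsilon R^{-2r-1}$, for which $\omega=R^r$.

Conversely, let $(\lambda,n)$ be as in the definition of $N(\varepsilon)$. By Lemma \ref{l:mom}(iii) and the convexity and lower semicontinuity of $W_2^2$, we have $W_2(\pi^\lambda_\beta,\pi_\beta)\le\varepsilon$. Theorem \ref{t:lower} gives $R\min\{z,1\}\le\delta\le C\varepsilon$. If $\varepsilon/R$ is small, this forces $z<1$ and $\lambda\le C\varepsilon R^{-2r-1}$. Moreover, Lemma \ref{l:mom}(ii) and (iv) give
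\[
C\sqrt{\lambda nd}\ge\|\theta^\lambda_n\|_2\ge\pi_\beta(|\theta|^2)^{1/2}-\varepsilon\ge cR .
\]
Hence $n\ge c/(\lambda R^r)\ge cR^{r+1}/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kl}]
We use the notation of the proof of Theorem \ref{t:upper}, now with $\kappa\le C$.

For (i), we may assume $\theta_0=x$ by convexity. If $z>c_*$, then $\bar\delta>c_*$ and the bound is trivial. If $z\le c_*$ and $n<n_0+1/(\alpha\gamma)$, then $e^{-\vartheta n}(1+|x|/R)\ge e^{-2}$ by \eqref{eq:Dn}, and the bound is again trivial. The remaining case follows from Proposition \ref{p:main}(iii), \eqref{eq:apply} and \eqref{eq:Dn}. The same three statements give (iii), because $z\le\bar\delta\le c_*$ and $\ell\le C\log(e/\lambda)$.

The upper bounds in (ii) follow from Proposition \ref{p:main}(ii) and Pinsker's inequality. By \eqref{eq:TH} and Theorem \ref{t:lower}, $H(\pi^\lambda_\beta)\ge cR^r\delta^2=c\bar\delta^2$.

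It remains to bound the total variation from below. By Theorem \ref{t:lower} and Kantorovich duality, there is a $\sqrt\alpha$-Lipschitz function $u$ with $\pi_\beta(u)=0$ and $\pi^\lambda_\beta(u)\ge c\bar\delta$. By \eqref{eq:TH}, $\pi_\beta(e^{tu})\le e^{t^2/2}$ for all $t$. Let $u_1$ be the truncation of $u$ to $[-\Lambda,\Lambda]$, and put $v:=u-u_1-\pi_\beta(u-u_1)$. Given $J\ge1$, the Gaussian tails of $u$ let us choose $\Lambda$, depending only on $J$, so that $\pi_\beta(v^2e^{J|v|})\le J^{-2}$. Then $\log\pi_\beta(e^{tv})\le t^2/J^2$ for $0\le t\le J$. Applying \eqref{eq:DV} to $tv$ with $t=J\bar\delta$ gives
\[
\pi^\lambda_\beta(v)\le\frac{H(\pi^\lambda_\beta)}{J\bar\delta}+\frac{\bar\delta}J\le\frac{C\bar\delta}J .
\]
Consequently $c\bar\delta\le\pi^\lambda_\beta(u)\le2\Lambda\TV(\pi^\lambda_\beta,\pi_\beta)+C\bar\delta/J$. A large structural $J$ finishes the proof.
\end{proof}

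\begin{proof}[Proof of Theorem \ref{t:ula}]
All constants in this proof are universal. Take $g=\nabla V$, $M=L$ and $n_0=m=\lceil1/(L\gamma)\rceil$. For $n\ge n_0$, Lemma \ref{l:score} gives $\|\sigma_n\|_2^2\le CLd$. Since $|Q_u|\le L$, the definition of $e_n$ yields
\[
e_n\le C\gamma^2L^2\big(d+L^{-1}\|\nabla V(X_n)\|_2^2\big).
\]
To bound the last term, we recall why $\nabla V$ is sub-Gaussian under $\pi$. The inequality $V(y-v)\le V(y)-\ip{v,\nabla V(y)}+L|v|^2/2$ implies $\pi(e^{\ip{v,\nabla V}})\le e^{L|v|^2/2}$. Averaging over $v\sim\mathcal N(0,I/(2L))$ gives $\pi(e^{|\nabla V|^2/(4L)})\le2^{d/2}$. By \eqref{eq:DV}, it follows that $\|\nabla V(Y_t)\|_2^2\le4L(H(\rho_t)+d)$. For $n\gamma<t<(n+1)\gamma$, we also have
\[
(1-\gamma L)\|\nabla V(X_n)\|_2\le\|\nabla V(Y_t)\|_2+L\sqrt{2\gamma d}.
\]
Hence $e_n\le C\gamma^2L^2(d+H(\rho_t))$. The step size restriction gives $\gamma^2L^2(\chi+\ell)\le c^2+c$. For small $c$, Proposition \ref{p:main} therefore applies with $\Err=C\gamma^2L^2d$ and $\eta=C\gamma^2L^2$.

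It remains to estimate $D_n$. We have $Ln_0\gamma\le2$ and
\[
\|X_k-x\|_2\le k\gamma|\nabla V(x)|+\sqrt{2k\gamma d}+\gamma L\sum_{j<k}\|X_j-x\|_2 .
\]
Moreover, $|\nabla V(x)|\le LW_2(\mu_0,\pi)$, because $\pi(\nabla V)=0$. The discrete Gronwall lemma gives $LW_2^2(\mu_{n_0},\pi)\le CD$, and so $D_n\le CDe^{-\alpha\gamma n/4}$. Finally, $n_0+1/(\alpha\gamma)\le3/(\alpha\gamma)$.
\end{proof}

\section{Proof of Auxiliary Results}\label{sec:aux}
\subsection{Proof of Auxiliary Results in Section 2}\label{sec:lsi}

\begin{proof}[Proof of Proposition \ref{p:lsi}]
For $r=0$, we use the known fact that a $C^2$ potential with bounded Hessian and $\ip{\theta,h(\theta)}\ge\tilde a|\theta|^2-\tilde b$ satisfies a log-Sobolev inequality. It follows from the Lyapunov criterion of \cite{CGW10}; see \cite{RRT17}.

Let $r\ge1$, $V=\beta U$ and $k(x):=\beta(a|x|^r-\bar L)$. By \eqref{eq:curv}, $\nabla^2V\succeq kI$.

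\emph{Step 1: bounded dimension.} Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $J:=\beta\bar L+1$ and $\Psi(x):=J|x|^2\zeta(|x|/\varrho_0)$. Then $\nabla^2\Psi=2JI$ for $|x|\le\varrho_0$. Everywhere, $\nabla^2\Psi\succeq-C_\zeta JI$, where $C_\zeta$ depends only on $\zeta$. Choose $\varrho_0$ with $\beta a\varrho_0^r=(C_\zeta+1)J$. Then $\nabla^2(V+\Psi)\succeq I$ and $0\le\Psi\le4J\varrho_0^2$. By the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma \cite{BGL14}, $\pi_\beta$ satisfies $\mathrm{LSI}(e^{-4J\varrho_0^2})$. This proves the claim when $d$ is below any structural threshold.

\emph{Step 2: a supersolution in large dimension.} Let $\mathcal A:=\Delta-\ip{\nabla V,\nabla}$. Choose structural constants $y_0\ge1$ and $u>0$ such that
\[
4Kye^{-y}\le a\quad\text{for }y\ge y_0,\qquad 4\beta Ku^{r+2}y_0^{1+r/2}\le1.
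\]
Put $\varrho:=uR$, and assume that $d$ is so large that $\varrho\ge1$. Let $y:=|x|^2/\varrho^2$ and $w(x):=1+e^{-y}\in[1,2]$. Then
\[
\mathcal Aw=\varrho^{-2}e^{-y}\big(-2d+4y+2\ip{x,\nabla V(x)}\big),\qquad\ip{x,\nabla V(x)}\le2\beta K(1+|x|^{r+2}),
\]
and therefore
\[
2kw-\mathcal Aw\ge2d\varrho^{-2}e^{-y}+\beta|x|^r(2a-4Kye^{-y})-C .
\]
For $y\ge y_0$, the right side is at least $\beta a\varrho^r-C$. For $y\le y_0$, it is at least
\[
\varrho^{-2}e^{-y}\big(2d-4\beta K\varrho^{r+2}y_0^{1+r/2}\big)-C\ge e^{-y_0}d\varrho^{-2}-C .
\]
Both $\varrho^r$ and $d\varrho^{-2}$ are structural multiples of $R^r$. Hence there are structural $c_1,d_0>0$ such that $\mathcal Aw\le(2k-c_1R^r)w$ whenever $d\ge d_0$.

\emph{Step 3: decay of the Fisher information.} We follow the Feynman--Kac approach to variable curvature bounds; see \cite{CFG22,Ste20}. Let $(\mathsf X_t)$ be the diffusion with generator $\mathcal A$, let $(P_t)$ be its semigroup, and put $\Theta_t:=\exp(-\int_0^tk(\mathsf X_s)\,\dee s)$. By Step 2 and It\^o's formula, $e^{c_1R^rt}\Theta_t^2w(\mathsf X_t)$ is a non-negative local supermartingale. Thus $\E_x\Theta_t^2\le2e^{-c_1R^rt}$ for all $x$.

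Let $f$ be smooth and bounded, with bounded gradient, $\inf f>0$ and $\pi_\beta(f)=1$. It suffices to prove the log-Sobolev inequality for such $f$. The derivative of $\mathsf X_t$ in its starting point solves $\dot{\mathsf J}_t=-\nabla^2V(\mathsf X_t)\mathsf J_t$, so $|\mathsf J_t|\le\Theta_t\le e^{\beta\bar Lt}$. By the Cauchy--Schwarz inequality,
\[
\frac{|\nabla P_tf|^2}{P_tf}(x)\le\E_x\Big[\Theta_t^2\,\frac{|\nabla f|^2}f(\mathsf X_t)\Big].
\]
Integrate against $\pi_\beta$ and reverse time. The stationary process is reversible and $\Theta_t$ is unchanged by the reversal, so
\[
\pi_\beta\Big(\frac{|\nabla P_tf|^2}{P_tf}\Big)\le\int\frac{|\nabla f|^2}f(x)\,\E_x\Theta_t^2\,\pi_\beta(\dee x)\le2e^{-c_1R^rt}\,\pi_\beta\Big(\frac{|\nabla f|^2}f\Big).
\]
By de Bruijn's identity \cite{BGL14}, the integral of the left side over $t\in(0,\infty)$ is $H(f\pi_\beta)$. Hence $\mathrm{LSI}(c_1R^r/4)$ holds for $d\ge d_0$.
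\end{proof}

\subsection{Proof of Auxiliary Results in Section 4}\label{sec:auxproofs}
We shall use the 2-smoothness of $L^q$; compare \cite{Pin94}. If $q\ge2$ and the random vectors $X,X'\in L^q$ satisfy $\E[X'\mid X]=0$, then
\begin{equation}\label{eq:smooth}
\|X+X'\|_q^2\le\|X\|_q^2+(q-1)\|X'\|_q^2 .
\end{equation}
Indeed, $t\mapsto\|X+tX'\|_q^2$ has zero derivative at $0$, and by H\"older's inequality its second derivative is at most $2(q-1)\|X'\|_q^2$.

\begin{proof}[Proof of Lemma \ref{l:mom}]
(i) The first bound follows from $1-(1+y)^{-1/2}\le y$ for $y\ge0$. If $r=0$, then $T_\lambda$ is constant. If $r\ge1$, then $|\nabla T_\lambda|/T_\lambda=r\lambda|\theta|^{2r-1}/T_\lambda^2\le r\min\{1,1/|\theta|\}$. The second bound now follows from the quotient rule.

(ii) We start as in \cite[Lemma 4.2]{NNZ22}. Since $T_\lambda\ge\max\{1,\sqrt\lambda|\theta|^r\}$ and $2\sqrt\lambda K^2\le\bar a$, \eqref{eq:basic} gives
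\[
|\theta-\lambda h_\lambda(\theta)|^2\le|\theta|^2-\lambda(2\bar a-2\sqrt\lambda K^2)\frac{|\theta|^{r+2}}{T_\lambda(\theta)}+C\lambda\le|\theta|^2-\lambda\bar a\frac{|\theta|^{r+2}}{T_\lambda(\theta)}+C\lambda .
\]
For $|\theta|\ge R$, we have $|\theta|^r/T_\lambda(\theta)\ge\omega/\sqrt2$. For $|\theta|\le R$, we have $\omega|\theta|^2\le d$. Thus, for all $\theta$,
\[
|\theta-\lambda h_\lambda(\theta)|^2\le(1-c_0\omega\lambda)|\theta|^2+C\lambda d,
\]
where $c_0\omega\lambda\le\bar a\sqrt\lambda<1$. Evaluate this at $\theta^\lambda_n$ and take the $L^{q/2}$ norm. Then apply \eqref{eq:smooth} together with $\|\xi_{n+1}\|_q^2\le C_qd$. This gives the recursion, and iterating it gives the second bound.

(iii) The chain is Feller, and its Ces\`aro means are tight by (ii). Their limit points are therefore invariant, and they inherit the moment bounds. The transition density is everywhere positive, so there is at most one invariant law.

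(iv) For even $q$, integration by parts gives $\beta\pi_\beta(|\theta|^q\ip{\theta,h})=(d+q)\pi_\beta(|\theta|^q)$. With \eqref{eq:basic}, this yields $\pi_\beta(|\theta|^{q+r+2})\le C_qd\,\pi_\beta(|\theta|^q)$. The moment bounds follow by Jensen's inequality. Next let $u:=\min\{1,1/(4\beta K)\}$. Splitting at $|\theta|=uR$, we get
\[
\frac d\beta=\pi_\beta(\ip{\theta,h})\le K\pi_\beta(|\theta|+|\theta|^{r+2})\le2Kud+Cd\,\pi_\beta(|\theta|\ge uR)^{1/2}.
\]
Since $2Ku\le1/(2\beta)$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:score}]
Put $k:=n-m$. Given $X_k=x_0$, the vector $(X_{k+1},\dots,X_n)$ has density proportional to
\[
\exp\Big(-\frac1{4\gamma}\sum_{j=0}^{m-1}|x_{j+1}-x_j+\gamma g(x_j)|^2\Big).
\]
Fix $v\in\R^d$ and differentiate in the direction that moves $x_j$ with velocity $(j/m)v$. Evaluated along the chain, the logarithmic derivative of the density is $-\ip{\Xi,v}$, where
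\[
\Xi:=\frac1{m\sqrt{2\gamma}}\sum_{j=0}^{m-1}\big(I+j\gamma\nabla g(X_{k+j})^T\big)\xi_{k+j+1}.
\]
Integration by parts gives $\E\ip{\nabla\phi(X_n),v}=\E[\phi(X_n)\ip{\Xi,v}]$ for all $\phi\in C_c^\infty(\R^d)$. The left side also equals $-\E[\phi(X_n)\ip{\sigma_n,v}]$. Hence $\sigma_n=-\E[\Xi\mid X_n]$, and so $\|\sigma_n\|_q\le\|\Xi\|_q$.

The terms of the sum are martingale differences. The $L^q$ norm of the $j$-th term is at most $C_q\sqrt d\,(1+m\gamma\|\nabla g(X_{k+j})\|_q)$. The claim follows by applying \eqref{eq:smooth} repeatedly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ibp}]
Write $X,Y,\xi,\sigma$ for $X_n,Y_t,\xi_{n+1},\sigma_n$. The pair $(X,Y)$ has density
\[
p(x,y)=p_n(x)(4\pi s)^{-d/2}\exp\big(-|y-x+sg(x)|^2/(4s)\big).
\]
Fix $u\in[0,1]$ and consider the directional derivative $\mathcal D_j:=-u\,\partial_{x_j}+(1-u)\,\partial_{y_j}$. The point $(1-u)x+uy$ does not move in this direction, so the Hessian at that point will never be differentiated. A direct computation gives
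\[
(\mathcal D_j\log p)(X,Y)=-u\sigma_j-\frac1{\sqrt{2s}}\big(\xi-us\nabla g(X)^T\xi\big)_j,
\]
where subscripts now denote coordinates.

The function $(x,y)\mapsto p(x,y)\,\partial_{ij}V((1-u)x+uy)\,\Phi_i(y)$ is $C^1$ along every line in the direction of $\mathcal D_j$. Both the function and its $\mathcal D_j$-derivative are integrable, since $Q_u$, $\sigma$, $\xi$ and $\nabla g(X)$ have all moments. By Fubini's theorem, the derivative has integral zero. Summing over $i,j$ and multiplying by $2s$, we obtain
\begin{equation}\label{eq:key}
\E\ip{\sqrt{2s}\,Q_u\xi,\Phi(Y)}=2s(1-u)\E\tr\big(Q_u\nabla\Phi(Y)\big)-s\,\E\big\langle Q_u\big(2u\sigma-u\sqrt{2s}\,\nabla g(X)^T\xi\big),\Phi(Y)\big\rangle .
\end{equation}
By the fundamental theorem of calculus,
\[
\dot Y_t+\nabla V(Y)=\frac\xi{\sqrt{2s}}+\nabla V(X)-g(X)+\int_0^1Q_u\big(-sg(X)+\sqrt{2s}\,\xi\big)\,\dee u .
\]
Pair this with $\Phi(Y)$ and take expectations. Gaussian integration by parts turns the first term into $\E\tr\nabla\Phi(Y)$. For the term containing $Q_u\xi$, use \eqref{eq:key}. The result is the stated identity.
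\end{proof}

\begin{proof}[Proof of Lemma \ref{l:evi}]
We drop the index $t$ and put $W:=W_2(\rho,\nu)$ and $w:=\dot Y+\nabla V(Y)-B\in L^2$. By \eqref{eq:general}, the symmetric matrix $A$ satisfies $A\succeq-\gamma MI\succeq-I/4$.

The measure $\rho$ has a bounded positive density and all moments. The measure $\nu$ has a density and, by \eqref{eq:TH}, a finite second moment. We identify both measures with their densities. Since $V\ge-C'(1+|y|^2)$ for some $C'$ and $H(\nu)<\infty$, the integrals $\rho(\log\rho)$, $\nu(\log\nu)$, $\rho(V)$ and $\nu(V)$ all converge absolutely. Since $\rho>0$, the convex function $\varphi$ is finite on $\R^d$.

Let $\nabla^2\varphi$ be the Alexandrov Hessian of $\varphi$, which is the density of the absolutely continuous part of its distributional Hessian. By \cite[Theorem 4.4]{McC97}, $\rho=\nu(\nabla\varphi)\det\nabla^2\varphi$ almost everywhere. Hence
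\begin{equation}\label{eq:MA}
\E\log\det\nabla^2\varphi(Y)=\rho(\log\rho)-\nu(\log\nu).
\end{equation}

We first extend Lemma \ref{l:ibp} to the vector fields we need:
\begin{equation}\label{eq:ext}
\E\ip{w,Y}=\E\tr(I+A),\qquad\E\ip{w,\nabla\varphi(Y)}\ge\E\tr\big((I+A)\nabla^2\varphi(Y)\big).
\end{equation}
Let $\zeta_k:=\zeta(\cdot/k)$, where $\zeta\in C_c^\infty(\R^d;[0,1])$ equals $1$ near the origin. The equality follows by taking $\Phi(y)=\zeta_k(y)y$ and letting $k\to\infty$. For the inequality, let $\varphi_\epsilon$ be a standard mollification of $\varphi$ and take $\Phi=\zeta_k\nabla\varphi_\epsilon$. With all functions evaluated at $Y$, this gives
\[
\E[\zeta_k\ip{w,\nabla\varphi_\epsilon}]=\E\big[\zeta_k\tr((I+A)\nabla^2\varphi_\epsilon)\big]+\E\ip{(I+A)\nabla\varphi_\epsilon,\nabla\zeta_k}.
\]
As $\epsilon\to0$, the gradients $\nabla\varphi_\epsilon$ are locally uniformly bounded, and $\nabla\varphi_\epsilon\to\nabla\varphi$ and $\nabla^2\varphi_\epsilon\to\nabla^2\varphi$ almost everywhere. The trace is non-negative, so Fatou's lemma applies to it. Dominated convergence applies to the other two terms. Now let $k\to\infty$ in the same way. The last term vanishes, because $|\nabla\zeta_k|=O(1/k)$ and both $|A|$ and $|\nabla\varphi(Y)|$ lie in $L^2$. This proves \eqref{eq:ext}.

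For positive definite matrices $P_1,P_2$, we have $\tr(P_1P_2)\ge d+\log\det P_1+\log\det P_2$. Also, $y-\log(1+y)\le y^2$ for $y\ge-1/4$. Together with \eqref{eq:ext} and \eqref{eq:MA}, these inequalities give
\begin{align*}
\E\ip{w,Y-\nabla\varphi(Y)}&\le\E\big[\tr A-\log\det(I+A)\big]-\E\log\det\nabla^2\varphi(Y)\\
&\le\E|A|_F^2+\nu(\log\nu)-\rho(\log\rho).
\end{align*}
Since $\nabla^2V\succeq-MI$,
\[
\E\ip{-\nabla V(Y),Y-\nabla\varphi(Y)}\le\nu(V)-\rho(V)+\frac M2W^2 .
\]
Finally, $\E\ip{B,Y-\nabla\varphi(Y)}\le\frac M2W^2+\frac1{2M}\E|B|^2$. As $\dot Y=w-\nabla V(Y)+B$, the sum of these three bounds is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:env}]
(i) For any $\nu$, \eqref{eq:TH} gives $W_2(\mu,\pi)\le W_2(\mu,\nu)+\sqrt{2H(\nu)/\alpha}$. The lower bound follows by the Cauchy--Schwarz inequality. The choice $\nu=\pi$ gives the first upper bound.

For the second, assume $H(\mu)<\infty$. Let $\nu$ be the law at time $\tau$ of the diffusion with generator $\Delta-\ip{\nabla V,\nabla}$ and initial law $\mu$. Along this flow, the Fisher information relative to $\pi$ equals the rate of decrease of $H$ and bounds the squared $W_2$-speed; see \cite{OV00} and \cite[Chapter 11]{AGS08}. Hence $W_2^2(\mu,\nu)\le\tau(H(\mu)-H(\nu))$, and $\mathrm{LSI}(\alpha)$ gives $H(\nu)\le e^{-2\alpha\tau}H(\mu)$. Therefore $F_\tau(\mu)\le\frac12(H(\mu)+H(\nu))\le\frac12(1+e^{-2\alpha\tau})H(\mu)$.

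(ii) The function $\sqrt{F_\tau}$ is $(2\tau)^{-1/2}$-Lipschitz for $W_2$, and $(\tau_1/\tau_2)F_{\tau_1}\le F_{\tau_2}\le F_{\tau_1}$ for $\tau_1\le\tau_2$. So $G$ is locally absolutely continuous.

Fix a point $t\in(n\gamma,(n+1)\gamma)$ at which $G$ and $\tau$ are differentiable. The infimum defining $G(t)$ is attained at some $\nu$, because the sublevel sets of $H$ are weakly compact and both terms are lower semicontinuous. Let $\nabla\varphi$ be the optimal map from $\rho_t$ to $\nu$, and put $W:=W_2(\rho_t,\nu)$. For $t'$ near $t$,
\[
G(t')\le H(\nu)+\frac{\E|Y_{t'}-\nabla\varphi(Y_t)|^2}{2\tau(t')},
\]
with equality at $t'=t$. Differentiating at $t'=t$ and using Lemma \ref{l:evi}, we get
\[
\tau G'\le-\frac{\tau'}{2\tau}W^2+H(\nu)-H(\rho_t)+MW^2+e_n\le H(\nu)+\frac{W^2}{2\tau}-H(\rho_t)+e_n .
\]
The last step uses $\tau'\ge-1/2$ and $M\le1/(4\tau)$. The first two terms on the right add up to $G(t)$.

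(iii) Replace $\sqrt{s}\,\xi_{n+1}$ in the definition of $Y$ by a Brownian motion at time $s$, independent of $X_n$. This does not change the law of $(X_n,Y_{t'})$ for any fixed $t'$ in the step. Compare the resulting It\^o process on $[t,(n+1)\gamma]$ with the stationary diffusion with generator $\Delta-\ip{\nabla V,\nabla}$. Girsanov's theorem, with the usual localisation, and the data processing inequality give
\[
H(\mu_{n+1})\le H(\rho_t)+\frac14\int_t^{(n+1)\gamma}\E|\nabla V(Y_{t'})-g(X_n)|^2\,\dee t'\le H(\rho_t)+e_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Put $F(t):=F_{\tau_0}(\rho_t)$. Since $2\alpha\tau_0\le1/2$, Lemma \ref{l:env}(i) gives $H(\rho_t)-F(t)\ge\frac12\alpha\tau_0H(\rho_t)$. We also have $4M\eta\le\alpha/4$. Lemma \ref{l:env}(ii) therefore yields, for almost every $t\ge n_0\gamma$,
\begin{equation}\label{eq:ode}
F'(t)\le-\frac\alpha4H(\rho_t)+4M\Err .
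\end{equation}

(i) Since $F(t)\le H(\rho_t)$ and $F(n_0\gamma)\le2MW_2^2(\mu_{n_0},\pi)$, Gronwall's lemma gives
\begin{equation}\label{eq:F}
F(t)\le2MW_2^2(\mu_{n_0},\pi)e^{-\alpha(t-n_0\gamma)/4}+16\chi\Err\qquad(t\ge n_0\gamma).
\end{equation}
The claim follows, because $\alpha W_2^2(\rho_t,\pi)\le3F(t)$ by Lemma \ref{l:env}(i).

(ii) By Lemma \ref{l:env}(iii) and the hypothesis,
\begin{equation}\label{eq:step}
H(\mu_{k+1})\le2H(\rho_t)+\Err\qquad(k\ge n_0,\ k\gamma<t<(k+1)\gamma).
\end{equation}
Integrating \eqref{eq:ode} and using \eqref{eq:step}, we obtain, for $n_0\le m<n$,
\begin{equation}\label{eq:avg}
\frac1{n-m}\sum_{k=m+1}^nH(\mu_k)\le\frac{8F(m\gamma)}{\alpha\gamma(n-m)}+33\chi\Err .
\end{equation}
Take $m=n_0$ and let $n\to\infty$. By convexity, the corresponding Ces\`aro means have bounded entropy, so they have a weak limit point $\hat\pi$. It is invariant because the chain is Feller, and $H(\hat\pi)\le33\chi\Err$ by lower semicontinuity. It is the only invariant law because the transition density is positive.

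(iii) Take $m=n-\lceil1/(\alpha\gamma)\rceil\ge n_0$. By \eqref{eq:avg} and \eqref{eq:F}, some $k\in(m,n]$ satisfies $H(\mu_k)\le C(D_n+\chi\Err)$. The total variation distance to $\hat\pi$ does not increase along the chain, so
\[
\TV(\mu_n,\pi)\le\TV(\mu_k,\hat\pi)+\TV(\hat\pi,\pi)\le\TV(\mu_k,\pi)+2\TV(\hat\pi,\pi).
\]
Pinsker's inequality and (ii) give the first bound.

For the second bound, put $t_2:=(n-1)\gamma$ and $t_1:=t_2-2(\tau_0-\gamma)$. Then $t_1\ge n\gamma-1/(2M)\ge n_0\gamma$. On $[t_1,n\gamma]$, let $\tau(t):=\gamma+\frac12(t_2-t)_+$ and $G(t):=F_{\tau(t)}(\rho_t)$. Then
\[
G(t_1)=F(t_1),\qquad\int_{t_1}^{n\gamma}\frac{\dee t}{\tau(t)}=2\log\frac{\tau_0}\gamma+1\le2\ell .
\]
By Lemma \ref{l:env}(ii) and $G(t)\le H(\rho_t)$,
\begin{equation}\label{eq:var}
\tau G'\le G-(1-\eta)H(\rho_t)+\Err\le\eta G+\Err .
\end{equation}
Since $2\eta\ell\le1/8$, Gronwall's lemma gives $\sup G\le2(F(t_1)+2\ell\Err)$. Now integrate the first inequality of \eqref{eq:var} over $[t_2,n\gamma]$, where $\tau=\gamma$:
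\[
\frac{1-\eta}\gamma\int_{t_2}^{n\gamma}H(\rho_t)\,\dee t\le2\sup G+\Err .
\]
By \eqref{eq:step} and $\ell\ge1$, we conclude that $H(\mu_n)\le C(F(t_1)+\ell\Err)$. The claim follows from \eqref{eq:F}.
\end{proof}

\section*{Appendix A. Analytic Expression of Constants}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
SYMBOL & EXPRESSION & ROLE\\\hline
$R$ & $d^{1/(r+2)}$ & radius of $\pi_\beta$\\
$z$ & $\lambda R^{2r}$ & strength of the taming at radius $R$\\
$S$ & $R\max\{1,z^{1/4}\}$ & radius of $\pi_\beta^\lambda$\\
$\omega$ & $d/S^2$ & rate of relaxation\\
$\delta$ & $S\min\{z,1\}$ & bias in $W_1$ and $W_2$\\
$\bar\delta$ & $z\sqrt d$ & bias in $\TV$ and $\sqrt H$ when $\bar\delta\le c_*$\\\hline
$c_0$ & $\bar a/\sqrt2$ & contraction of moments\\
$M_0$ & $\max\{1,\beta\bar L\}$ & semi-convexity bound for $\beta U$\\
$c_*$ & $\min\{1,\beta/(4M_0)\}$ & threshold for $z$ and $\bar\delta$
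\end{tabular}
\end{center}

\end{document}
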